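\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\bar}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[On Lu's Theorem on the Hodge Metric]
{A Short Proof of Lu's Theorem on the Hodge Metric for Calabi-Yau
Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a simply connected polarized Calabi-Yau threefold and let
$n=\dim H^1(X,T_X)\geq 1$. Its universal deformation space ${\mathcal M}$
is a complex manifold of dimension $n$~\cite{Ti,To}. Each member $X'$ of
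the family has a Ricci flat metric in the class of the polarization. The
$L^2$ product of harmonic forms in $H^1(X',T_{X'})$, divided by the volume
of $X'$, is the Weil-Petersson metric of ${\mathcal M}$. We write
$\omega_{WP}$ for its K\"ahler form.

In this paper we give a short proof of the following two theorems of
Z.~Lu~\cite[Theorems 1.1 and 1.2]{Lu}.

\begin{theorem}\label{main}
Put $\omega_H=(n+3)\omega_{WP}+Ric(\omega_{WP})$ and
$\alpha=((\sqrt n+1)^2+1)^{-1}$.
\begin{enumerate}
\item The form $\omega_H$ defines a K\"ahler metric on ${\mathcal M}$.
\item This metric has nonpositive holomorphic bisectional curvature, its
holomorphic sectional curvature is at most $-\alpha$, and
$Ric(\omega_H)\leq-\alpha\,\omega_H$.
\item Its Riemannian sectional curvature is bounded whenever its Ricci
curvature is.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{pull}
The period map pulls the invariant Hermitian metric of the classifying
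space back to a constant multiple of $\omega_H$.
\end{theorem}

\begin{rem}
As in~\cite{Lu}, both theorems are proved on every normal horizontal slice.
The argument gives (2) with $2/(n+9)\geq\alpha$ in place of $\alpha$. This
constant is due to Q.~Li~\cite{Li}. In (3), the bound $3+C$
of~\cite[Theorem 5.1]{Lu} is replaced by $C$, where
$Ric(\omega_H)\geq-C\omega_H$.
\end{rem}

The proof consists in differentiating one matrix valued function. Let $Y$
be the operator which multiplies $H^{p,q}$ by $(p-q)/2$, regarded as a map
from the parameter space to the \emph{fixed} vector space
$\operatorname{End}H^3(X,{\mathbb C})$. Its ordinary first derivatives give
the metric and its ordinary second derivatives give the curvature. In
normal coordinates,
\[
h_{i\bar i}=\|Y_i\|^2=\tr(Y\,Y_{i\bar i}),\qquad
-R_{i\bar ik\bar k}=\|Y_{ik}\|^2+\|Y_{i\bar k}\|^2 .
\]
Since $\|Y\|^2=(n+9)/2$, part (2) is then the Cauchy-Schwarz inequality.
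The same mechanism forces a curve on a sphere of radius $r$ to have
curvature at least $1/r$.

Let us compare this with the earlier proofs. Lu starts from Strominger's
curvature formula~\cite{S} and estimates expressions in the cubic form. For
Theorem~\ref{pull} he computes the projection to the Siegel space in the
coordinates of Bryant and Griffiths~\cite{BG}. C.-L.~Wang~\cite{WC} gave
simpler derivations of the Weil-Petersson curvature and discussed its
relation to the Hodge metric. For general horizontal slices, the negativity
of the curvature goes back to Griffiths and Schmid~\cite{GS},
Peters~\cite{P} and Lu~\cite{Lu99}.

The shortest earlier treatments known to us are those of X.~Wang~\cite{WX}
and of Brotbek and Brunebarbe~\cite{BB}. They take Griffiths' curvature
formula for the Hodge bundles, pass to the endomorphism bundle, apply the
curvature formula for a subbundle and the commutativity of the Higgs field
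$\theta$, and finally estimate $\|[\theta,\theta^*]\|$ from below. In our
situation their constants are $1/(18(n+1))$ and $2/(9(n+1))$, both smaller
than $\alpha$. Li~\cite{Li} reaches $2/(n+9)$ by means of a theorem of Ness
on the moment map and a comparison of Jordan types. The proof below needs
none of these steps. It uses no connection on the Hodge bundles, no cubic
form, and no previously computed curvature. Apart from the standard
formulas of K\"ahler geometry, only the classical facts recalled in
Section~\ref{s2} are quoted.

The ingredients themselves are not new. The operator $Y$ is the usual
grading element. It is the canonical element of twistor theory~\cite{BR},
and it is the charge operator by which Grimm and Monnee~\cite{GM} describe
variations of Hodge structure. Pairing with it defines the Toledo
character, which is related to horizontal curvature bounds in~\cite{BCGT}.
Lemma~\ref{proj} is a form of Griffiths' computation of the Chern forms of
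the Hodge bundles (compare~\cite{BB}), and Proposition~\ref{curv} is
equivalent to the curvature formula of~\cite{WX}. Our contribution is the
derivation of the whole theorem from the first two derivatives of $Y$.

\section{The Classifying Space and Its Invariant Metric}\label{s2}

This section fixes the notation; see~\cite{Gr} for the background. Let
$H=H^3(X,{\mathbb C})$ and $Q(u,v)=-\int_Xu\wedge v$. The formula
\[
(u,v)=-\sqrt{-1}\,Q(u,\bar v)
\]
defines an indefinite Hermitian form on $H$. We write $E^p$ for
$H^{p,3-p}$ and $F^p$ for $\bigoplus_{r\geq p}E^r$.

\begin{definition}
The classifying space $D$ consists of the decompositions
$H=E^3\oplus E^2\oplus E^1\oplus E^0$ into subspaces of dimensions
$1,n,n,1$, with $\bar{E^p}=E^{3-p}$, which satisfy the Hodge-Riemann
relations: the $E^p$ are mutually orthogonal for $(\cdot,\cdot)$, and
$(-1)^{3-p}(\cdot,\cdot)$ is positive definite on $E^p$.
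\end{definition}

At a point of $D$, reversing the sign of $(\cdot,\cdot)$ on $E^2$ and $E^0$
gives a positive definite inner product. For $A\in\operatorname{End}H$, let
$A^*$ be the adjoint for this inner product and let $A^\dagger$ be the
adjoint for $(\cdot,\cdot)$. The operation $\dagger$ does not depend on the
point, so it can be differentiated freely. Set
\[
\la A,B\ra=\tr(AB^*),\qquad \|A\|^2=\la A,A\ra .
\]
We say that $B$ has \emph{degree} $d$ if $BE^p\subset E^{p+d}$ for all $p$.
In that case $B^\dagger=(-1)^dB^*$ has degree $-d$, and
\begin{equation}\label{sign}
\la A,B\ra=(-1)^d\tr(AB^\dagger),\qquad\quad \tr B=0\ \text{ if }d\neq0 .
\end{equation}

The $F^p$ are holomorphic subbundles of $D\times H$. A $(1,0)$ tangent
vector $\xi$ of $D$ is identified with the unique sum $A$ of operators of
negative degree such that
\begin{equation}\label{tangent}
As\equiv\pa_\xi s \pmod{F^p}
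\end{equation}
for all $p$ and all local holomorphic sections $s$ of $F^p$. The
\emph{invariant Hermitian metric} of $D$ is $\la\cdot,\cdot\ra$. Up to a
constant it is the metric defined by the Killing form, because the Killing
form of the symplectic algebra is a multiple of the trace form.

\begin{definition}
A complex submanifold $U\subset D$, with local coordinates $(z^i)$, is a
horizontal slice if $\pa_is\in F^{p-1}$ for all $p$ and all local
holomorphic sections $s$ of $F^p|_U$. Let $\Omega$ be a local holomorphic
generator of $F^3|_U$ and put
\[
K=-\log(\Omega,\Omega),\qquad g_{i\bar j}=\pa_i\pa_{\bar j}K .
\]
The slice is normal if $\dim U=n$ and $(g_{i\bar j})>0$. We then set
$\omega_{WP}=\frac{\sqrt{-1}}2g_{i\bar j}\,dz^i\wedge d\bar z^j$.
\end{definition}

The period map of ${\mathcal M}$ is holomorphic and horizontal~\cite{Gr},
and $K$ is a potential for the Weil-Petersson metric of
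${\mathcal M}$~\cite{Ti,To}. Thus the period map is an immersion, and
${\mathcal M}$ is locally a normal horizontal slice. From now on $U$ is any
such slice.

For a K\"ahler form $\frac{\sqrt{-1}}2h_{i\bar j}\,dz^i\wedge d\bar z^j$,
we call coordinates normal at $x$ if all $dh_{i\bar j}$ vanish at $x$. The
curvature at $x$ is then
$R_{i\bar jk\bar l}=-\pa_k\pa_{\bar l}h_{i\bar j}$, which is the negative
of the tensor $\tilde R$ of~\cite{Lu}. The Ricci form has coefficients
$h^{k\bar l}R_{i\bar jk\bar l}=-\pa_i\pa_{\bar j}\log\det(h_{k\bar l})$. We
put $|\xi|^2=h_{i\bar j}\xi^i\bar{\xi^j}$. As in~\cite{Lu}, the Riemannian
metric is normalized so that $\xi+\bar\xi$ has squared length $2|\xi|^2$.

\section{The Grading Operator and the Hodge Metric}

For $p=1,2,3$, let $P_p$ be the projection of $H$ onto $F^p$ along its
orthogonal complement $\bigoplus_{r<p}E^r$.

\begin{definition}
The grading operator is the map
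\[
Y=P_1+P_2+P_3-\tfrac32\ :\ U\longrightarrow\operatorname{End}H .
\]
Subscripts on $Y$ denote partial derivatives, as in $Y_i=\pa_iY$ and
$Y_{i\bar j}=\pa_i\pa_{\bar j}Y$.
\end{definition}

On $E^p$ the operator $Y$ is multiplication by $p-\frac32$. Hence $A$ has
degree $d$ if and only if $[Y,A]=dA$, and
\begin{equation}\label{norm}
Y=Y^\dagger=Y^*,\qquad
\|Y\|^2=2\cdot\frac94+2n\cdot\frac14=\frac{n+9}2 .
\end{equation}
In particular $Y_j^\dagger=Y_{\bar j}$, $Y_{jl}^\dagger=Y_{\bar j\bar l}$
and $Y_{j\bar k}^\dagger=Y_{k\bar j}$.

The next theorem contains Theorem~\ref{pull} and Theorem~\ref{main}(1).

\begin{theorem}\label{metric}
The operator $Y_i$ has degree $-1$. The restriction to $U$ of the invariant
metric of $D$ is
\begin{equation}\label{h}
h_{i\bar j}=\la Y_i,Y_j\ra=-\tr(Y_iY_{\bar j}).
\end{equation}
It is a K\"ahler metric, with K\"ahler form
$(n+3)\omega_{WP}+Ric(\omega_{WP})$.
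\end{theorem}

We first differentiate a single projection.

\begin{lemma}\label{proj}
Let $G_p$ be the Gram matrix, for $(\cdot,\cdot)$, of a local holomorphic
frame of $F^p$.
\begin{enumerate}
\item $\pa_iP_p$ maps $E^p$ to $E^{p-1}$ and kills the other $E^r$. For a
holomorphic section $s$ of $F^p$ we have $(\pa_iP_p)s=(1-P_p)\pa_is$.
\item $\la\pa_iP_p,\pa_jP_p\ra=-\pa_i\pa_{\bar j}\log|\det G_p|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $p$ from $P_p$ and $G_p$. View the frame as a linear map
$S:{\mathbb C}^m\to H$, and let $S_i=\pa_iS$. The adjoint $S^\dagger$ is
antiholomorphic, $G=S^\dagger S$, and $P=SG^{-1}S^\dagger$. By the product
rule,
\begin{equation}\label{dP}
\pa_iP=(1-P)S_iG^{-1}S^\dagger .
\end{equation}
This operator kills $\bigoplus_{r<p}E^r$ and sends $s$ to $(1-P)\pa_is$. By
horizontality the latter vector lies in $E^{p-1}$, and it is zero when $s$
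is a section of $F^{p+1}$. This proves (1).

Differentiating $\pa_i\log|\det G|=\tr(G^{-1}S^\dagger S_i)$ and using
\eqref{dP}, we get
\[
\pa_i\pa_{\bar j}\log|\det G|=\tr\big(G^{-1}S_j^\dagger(1-P)S_i\big)
=\tr\big((\pa_jP)^\dagger\,\pa_iP\big).
\]
As $\pa_jP$ has degree $-1$, (2) follows from \eqref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{metric}]
By Lemma~\ref{proj}(1), $Y_i=\sum_p\pa_iP_p$ has degree $-1$ and satisfies
\eqref{tangent} with $\xi=\pa_i$. So $Y_i$ is the tangent vector $\pa_i$,
which gives \eqref{h}. The three summands occupy different blocks, hence
\[
h_{i\bar j}=\sum_{p=1}^3\la\pa_iP_p,\pa_jP_p\ra .
\]
We evaluate the three terms with Lemma~\ref{proj}(2).

Since $G_3=e^{-K}$, the term $p=3$ is $g_{i\bar j}$. Since
$P_1=1-\bar{P_3}$, the term $p=1$ is
$-\bar{\tr(\pa_{\bar i}P_3\,\pa_jP_3)}=\bar{g_{j\bar i}}=g_{i\bar j}$.

For $p=2$ we use the sections $\Omega,\pa_1\Omega,\dots,\pa_n\Omega$ of
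$F^2$. Their Gram determinant is unchanged if $\pa_i\Omega$ is replaced by
$\Omega_i=\pa_i\Omega+(\pa_iK)\Omega$. The definition of $K$ gives
$(\Omega_i,\Omega)=0$ and $(\Omega_i,\Omega_j)=-e^{-K}g_{i\bar j}$.
Therefore
\[
|\det G_2|=e^{-(n+1)K}\det(g_{k\bar l})\neq0 .
\]
So these $n+1$ sections do form a frame, and the term $p=2$ is
$(n+1)g_{i\bar j}-\pa_i\pa_{\bar j}\log\det(g_{k\bar l})$.

The sum of the three terms corresponds to the closed form
$(n+3)\omega_{WP}+Ric(\omega_{WP})$. It is positive definite because
$h\geq2g$.
\end{proof}

\section{The Curvature Formula}

In this section we prove Theorem~\ref{main}(2). From now on $R$ is the
curvature tensor of $\omega_H$.

\begin{lemma}\label{deg}
$Y_{ik}$ has degree $-1$ and $Y_{i\bar j}$ has degree $0$.
\end{lemma}

\begin{proof}
We know that $[Y,Y_i]=-Y_i$ and $[Y,Y_{\bar j}]=Y_{\bar j}$.
Differentiation gives
\begin{align*}
[Y_k,Y_i]+[Y,Y_{ik}]&=-Y_{ik},\\
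[Y_{\bar j},Y_i]+[Y,Y_{i\bar j}]&=-Y_{i\bar j},\\
[Y_i,Y_{\bar j}]+[Y,Y_{i\bar j}]&=Y_{i\bar j}.
\end{align*}
The part of the first equation which is symmetric in $i,k$ is
$[Y,Y_{ik}]=-Y_{ik}$. The sum of the other two is $2[Y,Y_{i\bar j}]=0$.
\end{proof}

\begin{prop}\label{curv}
At a point where the coordinates are normal for $\omega_H$,
\begin{equation}\label{R}
-R_{i\bar jk\bar l}=\la Y_{ik},Y_{jl}\ra+\la Y_{i\bar l},Y_{j\bar k}\ra .
\end{equation}
\end{prop}

\begin{proof}
The products $Y_iY_{k\bar j}$ and $Y_{i\bar l}Y_{\bar j}$ have nonzero
degree, so their traces vanish identically. Hence
\[
\pa_kh_{i\bar j}=-\tr(Y_{ik}Y_{\bar j}),\qquad
0=\tr(Y_{i\bar l}Y_{\bar j}).
\]
Apply $\pa_{\bar l}$ to the first identity and $\pa_k$ to the second, and
add. The third derivatives of $Y$ cancel, leaving
\[
\pa_k\pa_{\bar l}h_{i\bar j}
=-\tr(Y_{ik}Y_{\bar j\bar l})+\tr(Y_{i\bar l}Y_{k\bar j}).
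\]
By \eqref{sign} and Lemma~\ref{deg}, this is \eqref{R}.
\end{proof}

For $(1,0)$ vectors $\xi,\eta$ at such a point, write
$Y_{\xi\eta}=\xi^i\eta^kY_{ik}$ and
$Y_{\xi\bar\eta}=\xi^i\bar{\eta^k}Y_{i\bar k}$.

\begin{theorem}\label{neg}
The holomorphic bisectional curvature of $\omega_H$ is nonpositive. For
every unit vector $\xi$,
\[
Ric(\xi,\bar\xi)\leq R(\xi,\bar\xi,\xi,\bar\xi)\leq-\frac2{n+9}\leq-\alpha .
\]
\end{theorem}

\begin{proof}
The first assertion holds because \eqref{R} gives
\begin{equation}\label{bis}
-R(\xi,\bar\xi,\eta,\bar\eta)=\|Y_{\xi\eta}\|^2+\|Y_{\xi\bar\eta}\|^2 .
\end{equation}
For unit vectors $\xi,\eta$, take an orthonormal basis $(e_k)$ containing
$\eta$. Then
\begin{equation}\label{ric}
Ric(\xi,\bar\xi)=\sum_kR(\xi,\bar\xi,e_k,\bar{e_k})
\leq R(\xi,\bar\xi,\eta,\bar\eta)\leq0 .
\end{equation}
The case $\eta=\xi$ is the first inequality of the theorem.

Next, $\tr(YY_i)=0$ because $YY_i$ has degree $-1$. Applying $\pa_{\bar j}$
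gives $h_{i\bar j}=\tr(YY_{i\bar j})$. By the Cauchy-Schwarz inequality,
\eqref{norm} and \eqref{bis},
\[
1=\la Y_{\xi\bar\xi},Y\ra^2\leq\|Y\|^2\|Y_{\xi\bar\xi}\|^2
\leq-\frac{n+9}2\,R(\xi,\bar\xi,\xi,\bar\xi).
\]
Finally, $2/(n+9)\geq\alpha$ is equivalent to $n+4\sqrt n\geq5$, which is
true for $n\geq1$.
\end{proof}

\begin{rem}
Lemma~\ref{proj} and this section use neither the weight nor the normality
of the slice. On any horizontal slice of any classifying space, they give
Theorem~\ref{neg} with $\|Y\|^{-2}=4/\sum(p-q)^2\dim H^{p,q}$ in place of
$2/(n+9)$. Note also that $2/(n+9)>\alpha$ for $n\geq2$. So $\alpha$, which
is called optimal in~\cite[Theorem 4.1]{Lu}, can be improved in these
dimensions, as was shown in~\cite{Li}.
\end{rem}

\section{The Bound on the Riemannian Sectional Curvature}

It remains to prove Theorem~\ref{main}(3). The estimate is pointwise.

\begin{theorem}
If $Ric(\omega_H)\geq-C\omega_H$ at $x\in U$, then every Riemannian
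sectional curvature of $\omega_H$ at $x$ lies between $-C$ and $C/2$.
\end{theorem}

\begin{proof}
Let a real $2$-plane have the orthonormal basis $(\xi+\bar\xi)/\sqrt2$,
$(\eta+\bar\eta)/\sqrt2$, so that $|\xi|=|\eta|=1$. Its sectional curvature
is
\[
\tfrac12\big(R(\xi,\bar\xi,\eta,\bar\eta)
-\operatorname{Re}R(\xi,\bar\eta,\xi,\bar\eta)\big).
\]
By \eqref{ric}, the bisectional curvature of any two unit vectors lies in
$[-C,0]$. So it suffices to show that
$|R(\xi,\bar\eta,\xi,\bar\eta)|\leq C$.

Substituting \eqref{R} in the K\"ahler symmetry
$R(\xi,\bar\xi,\eta,\bar\eta)=R(\eta,\bar\xi,\xi,\bar\eta)$, we find
$\|Y_{\xi\bar\eta}\|^2=\la Y_{\eta\bar\eta},Y_{\xi\bar\xi}\ra$. Moreover
$Y_{\eta\bar\xi}=Y_{\xi\bar\eta}^*$ has the same norm as $Y_{\xi\bar\eta}$.
Hence, by \eqref{R}, \eqref{bis} and the Cauchy-Schwarz inequality,
\begin{align*}
|R(\xi,\bar\eta,\xi,\bar\eta)|
&=|\la Y_{\xi\xi},Y_{\eta\eta}\ra+\la Y_{\xi\bar\eta},Y_{\eta\bar\xi}\ra|\\
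&\leq\|Y_{\xi\xi}\|\,\|Y_{\eta\eta}\|
+\|Y_{\xi\bar\xi}\|\,\|Y_{\eta\bar\eta}\|\\
&\leq\big(R(\xi,\bar\xi,\xi,\bar\xi)\,
R(\eta,\bar\eta,\eta,\bar\eta)\big)^{1/2}\leq C.\qedhere
\end{align*}
\end{proof}

\end{document}
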